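\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\txp}{\mathsf{T}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\elemx}{\textnormal{\textsc{elemx}}}
\DeclareMathOperator{\LQ}{LQ}

\title{The Element Extraction Problem and Short Proofs of\\ the Cost of Limited Adaptivity}
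\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic algorithm that examines its input through linear measurements can save many measurements by choosing them adaptively. The \textsc{element-extraction} problem isolates this effect: it asks for the position of any $1$ in a nonzero vector $\bz\in\bits^n$. Chakrabarti and Stoeckl proved that, modulo a fixed $q$, a $k$-round algorithm needs $\Omega(k(n^{1/k}-1))$ queries, even if the weight of $\bz$ is promised to be nonzero modulo $q$.

We give a short, self-contained proof of this theorem that does without round elimination and improves the dependence on $q$. We run the algorithm on all of $\ZZ_q^n$. Every round but the last is then handled by the fact that a proper subgroup has at most half the size of its group. For integer queries, we replace their use of the Frankl--Wilson theorem by a counting argument. This extends their two-round lower bound to $\widetilde\Omega(n^{1/k})$ for every $k$, as they conjectured.
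\end{abstract}

\section{Introduction}\label{sec:intro}

Randomness and adaptivity can often stand in for one another in a query algorithm. It is natural to ask how much adaptivity becomes necessary once randomness is taken away. Chakrabarti and Stoeckl~\cite{CS21} examined this question for \textsc{element-extraction}, denoted $\elemx_n$: given a nonempty set $Z\subseteq[n]$, name one of its elements.

Access to $Z$ is through linear forms in its characteristic vector $\bz\in\bits^n$. A \emph{$k$-round linear query protocol} (LQP) evaluates such forms in $k$ batches, choosing each batch after seeing the earlier answers. Its \emph{cost} is the worst-case total number of evaluations. A $\ZZ_q$-LQP computes modulo $q$, while a $\ZZ_{[-B,B]}$-LQP computes over the integers with coefficients of magnitude at most $B$. In the modular case, the problem of interest is $\elemx^{(q)}_n$, which carries the promise $|Z|\not\equiv0\pmod q$.

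With randomness, one round of polylogarithmically many queries suffices, by $\ell_0$-sampling~\cite{JST11}. Without it, one can cut the current interval into $\lceil n^{1/k}\rceil$ pieces in each round and continue in a piece of nonzero weight, at total cost at most $k(\lceil n^{1/k}\rceil-1)$. The main theorem of~\cite{CS21} is that, modulo any fixed $q$, this strategy is essentially the best possible. Our aim is a simpler explanation of that fact.

\subsection{Our Results and Techniques}\label{sec:results}

Our first two theorems reprove the modular tradeoffs of~\cite{CS21}.

\begin{theorem}\label{thm:z2}
A deterministic $k$-round $\ZZ_2$-LQP that solves $\elemx^{(2)}_n$ must cost at least $k(n^{1/k}-1)$.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:zq}
For all $q\ge2$, a deterministic $k$-round $\ZZ_q$-LQP that solves $\elemx^{(q)}_n$ must cost $\Omega\bigl(k(n^{1/k}-1)/(q^{2/k}\ln q)\bigr)$.
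\end{theorem}

The denominator obtained in~\cite{CS21} is $q^{1+1/k}\ln^2q$. The proof there quotes a zero-sum theorem to find many disjoint sets with equal measurements, and lifts smaller instances along these sets to build a protocol with one round fewer. It then iterates, tracking a promised residue that changes in each round. The resulting estimate turns negative for large $k$, so it is combined with a second lower bound through a calculus lemma.

We keep one protocol throughout, but feed it all vectors in $\ZZ_q^n$ with coordinate sum $1$. At each node we ask for the smallest set of coordinates known to contain a nonzero entry. The possible answers to a batch now form a coset, which shows at once that $d$ queries shrink this set by a factor of at most $1+d\log q$ (Lemma~\ref{lem:step}).\footnote{We write $\log$ for $\log_2$.} That already proves Theorem~\ref{thm:z2}. For $q>2$ the protocol need not be correct on the new inputs, and we address this only once, in the last round (Lemma~\ref{lem:last}). The sole tool for that step is Lemma~\ref{lem:shatter}, a one-paragraph induction. These three lemmas make up the proof of the main theorem.

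Over the integers, \cite{CS21} proves a lower bound of $\Omega(\sqrt n/\log^{3/2}(nB))$ for two rounds and conjectures $\widetilde\Omega(n^{1/k})$ for $k$ rounds. A separate argument gives both.

\begin{theorem}\label{thm:int}
For all $k\ge1$, a deterministic $k$-round $\ZZ_{[-B,B]}$-LQP that solves $\elemx_n$ must cost $\Omega\bigl(n^{1/k}/((\log n)^{1-1/k}\log(nB))\bigr)$.
\end{theorem}

Here we retain the idea from~\cite{CS21} of grouping coordinates into blocks with equal measurements. Their blocks are sunflower petals of uncontrolled size, so divisibility prevents iteration, and their second round requires the Frankl--Wilson theorem~\cite{FW81}. We observe that most block sizes are attainable. By splitting the coordinates into two halves, we can then attain a prescribed size, and the same lemma serves in every round.

\subsection{Related Work and Connections}\label{sec:related}

Sets that ``trap'' an element of the support were used by Assadi, Chakrabarty, and Khanna~\cite{ACK21}, who proved the analogous tradeoff for nonnegative real inputs by linear programming duality. When $q=2$, our measure of progress is the least weight of a parity known to be odd. Rossman~\cite{Ros17} tracks essentially this quantity, with the same loss per step, in his lower bound for subspace-invariant formulas. Thus our proof of Theorem~\ref{thm:z2} is a close relative of his. Our contribution is the coset argument for arbitrary $q$, together with the single passage back to Boolean inputs.

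The cancellation step in Lemma~\ref{lem:shatter} comes from the character proof of the zero-sum bound of van Emde Boas and Kruyswijk~\cite{EK69}; see also~\cite{AGP94}. The conclusion of that lemma parallels a theorem of Chang and Fang~\cite{CF25}, by which the support of a nonzero degree-$d$ function on the cube shatters all but $d$ coordinates. Nagy, Pach, and Tomon~\cite{NPT21} apply related group ring identities to additive bases.

Karde\c{s} and Rossman~\cite{KR26} study element extraction over $\ZZ_2$ for inputs of an exact, constant weight, eliminating rounds with sunflowers whose core has a prescribed size. Section~\ref{sec:int} also controls block sizes, but needs them to grow polynomially with $n$. It uses the spread lemma~\cite{ALWZ20,FKNP21,Rao20,BCW21}, which underlies the sunflower bound quoted in~\cite{CS21}. We include a known proof in Section~\ref{sec:appendix}, so that none of our theorems depends on a quoted result.

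\section{Preliminaries}\label{sec:prelim}

\subsection{Various Definitions}

All protocols are deterministic. As in~\cite{CS21}, a $k$-round LQP is a tree whose leaves have depth $k$ and carry outputs in $[n]$. An internal node $v$ holds a matrix $A_v$ with $d_v\ge0$ rows, and sends an input $\bz$ to the child labeled $A_v\bz$. The cost is the maximum, over $\bz\in\bits^n$, of the sum of $d_v$ along the path of $\bz$. We write $\LQ^k_R(f)$ for the least cost of a $k$-round $R$-LQP solving $f$.

We assume $n\ge2$ and $B\ge1$. Every protocol we consider then has cost at least $1$, because the inputs $\{1\}$ and $\{2\}$ require different outputs. A vector \emph{avoids} a set $T$ if all its coordinates in $T$ are zero.

\subsection{Useful Results from Combinatorics}

Let $\omega=e^{2\pi\sqrt{-1}/q}$. By a \emph{character} we mean a function $\bz\mapsto\omega^{\bc^\txp\bz}$ on $\bits^m$, where $\bc\in\ZZ_q^m$.

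\begin{lemma}\label{lem:shatter}
Let $f\colon\bits^m\to\CC$ be a linear combination of $N$ characters, not identically zero. There is a set $U\subseteq[m]$ with $|U|\le q\ln N$ such that every Boolean assignment to the coordinates outside $U$ extends to a point where $f\ne0$.
\end{lemma}

\begin{proof}
Induct on $m$, the case $m=0$ being trivial. Let $\gamma$ be the most frequent value of $c_m$ among the $N$ characters, and put $g(\by)=f(\by,1)-\omega^\gamma f(\by,0)$. The characters with $c_m=\gamma$ cancel, so $g$ is a combination of at most $(1-1/q)N$ characters. If $g\not\equiv0$, take the set that induction provides for $g$, which has size at most $q\ln N-1$, and add $m$ to it. This works because $g(\by)\ne0$ forces $f(\by,0)\ne0$ or $f(\by,1)\ne0$. If $g\equiv0$, then $f(\cdot,0)$ and $f(\cdot,1)$ have the same zeros, and the set that induction provides for $f(\cdot,0)$ works for $f$.
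\end{proof}

The next result is needed only for integer queries. A nonempty family of subsets of a finite set is \emph{$\kappa$-spread} if every set $S$ is contained in at most a $\kappa^{-|S|}$ fraction of its members.

\begin{lemma}[Spread lemma; proved in Section~\ref{sec:appendix}]\label{lem:spread}
Let $r,\ell$ be positive integers. A $(32r\ell)$-spread family of nonempty sets, each of size less than $2^r$, has $\ell$ pairwise disjoint members.
\end{lemma}

\subsection{Our Trapping Framework}\label{sec:framework}

Fix a $k$-round $\ZZ_q$-LQP of cost $D$ for $\elemx_n^{(q)}$. We extend it to all inputs in $\ZZ_q^n$ by one rule: as soon as the answers received are inconsistent with every Boolean vector, make no queries in the remaining rounds and output $1$. Each internal node $v$ now has a child for every vector in $\ZZ_q^{d_v}$. The behavior on Boolean inputs is unchanged, and every path still has at most $D$ queries.

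\begin{definition}[Trap]
For a node $v$, let $X_v$ be the set of $\bx\in\ZZ_q^n$ that reach $v$ and satisfy $\bone^\txp\bx=1$. A set $T\subseteq[n]$ is a \emph{trap} for $v$ if no vector in $X_v$ avoids $T$. Let $\tau(v)$ be the least size of a trap for $v$.
\end{definition}

The set $[n]$ is always a trap. At the root it is the only one, as the unit vectors show.

\begin{lemma}\label{lem:step}
Every internal node $v$ has a child $u$ with $\tau(v)\le(1+d_v\log q)\,\tau(u)$.
\end{lemma}

\begin{proof}
For $T\subseteq[n]$, let $C(T)=\{A_v\bx:\bx\in X_v\text{ avoids }T\}$. This is a linear image of the solution set of a linear system, so it is either empty or a coset of a subgroup of $\ZZ_q^{d_v}$.

Start with $T=\varnothing$. While $C(T)$ is nonempty, pick $\br\in C(T)$ and add to $T$ a smallest trap for the child labeled $\br$. This removes $\br$ from $C(T)$ and adds nothing to it. A coset properly contained in another has at most half its size, so the process ends within $1+d_v\log q$ steps. At that point $T$ is a trap for $v$, and each step has added at most $\max_u\tau(u)$ elements to it.
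\end{proof}

Apply the lemma $j$ times, starting at the root, where $1\le j\le k$. We pass through batches of sizes $d_1,\dots,d_j$ and arrive at a node $v$ of depth $j$. By the AM--GM inequality,
\begin{equation}\label{eq:descent}
n\le\tau(v)\prod_{i=1}^j(1+d_i\log q)\le\tau(v)\left(1+\frac{D\log q}{j}\right)^{j}.
\end{equation}

\section{Linear Queries Modulo 2}\label{sec:z2}

When $q=2$ we have introduced no new inputs, and the tradeoff is immediate.

\begin{theorem}[Restatement of Theorem~\ref{thm:z2}]
$\LQ^k_{\ZZ_2}(\elemx^{(2)}_n)\ge k(n^{1/k}-1)$.
\end{theorem}

\begin{proof}
By correctness, the output at a leaf forms a trap of size $1$. So \eqref{eq:descent} with $j=k$ gives $n\le(1+D/k)^k$.
\end{proof}

\section{Linear Queries Modulo \textit{q}}\label{sec:zq}

For general $q$, we stop one level above the leaves and find a small trap there.

\begin{lemma}\label{lem:last}
Every node $v$ of depth $k-1$ has $\tau(v)\le q^2(D+1)\ln q$.
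\end{lemma}

\begin{proof}
Let $A$ be the matrix consisting of the row $\bone^\txp$ and all queries on the path to $v$, including those at $v$. It has $d\le D+1$ rows. The function
\[
f(\bz)=\sum_{\bw\in\ZZ_q^d}\omega^{\bw^\txp A\bz}
\]
is a sum of $q^d$ characters, and is nonzero exactly when $A\bz=\bzero$. In particular, $f(\bzero)\ne0$. For $j=1,\dots,q$ in turn, fix the coordinates in $U_1\cup\dots\cup U_{j-1}$ to zero, and apply Lemma~\ref{lem:shatter} to this restriction of $f$ to obtain $U_j$. The sets $U_j$ are disjoint, and their union $T$ has size at most $q^2d\ln q$. By construction, for each $j$ and each Boolean $\by$ avoiding $T$, there is a Boolean $\bz$ supported in $U_j$ with $A(\by+\bz)=\bzero$.

We claim that $T$ is a trap. Suppose that $\bx\in X_v$ avoids $T$, and let $i$ be the output on $\bx$. At most one $U_j$ contains $i$, so after renumbering, $i\notin U_1\cup\dots\cup U_{q-1}$. Taking the entries of $-\bx$ in $\{0,\dots,q-1\}$, write $-\bx=\by_1+\dots+\by_{q-1}$ with each $\by_j$ Boolean and avoiding $T$. Choose a Boolean $\bz_j$ supported in $U_j$ with $A\bz_j=-A\by_j$. Then $\bz=\bz_1+\dots+\bz_{q-1}$ is Boolean and $A\bz=A\bx$. Hence $\bz$ satisfies the promise and reaches the same leaf as $\bx$. But its $i$th coordinate is zero, contradicting correctness.
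\end{proof}

\begin{theorem}[Restatement of Theorem~\ref{thm:zq}]
For all $q\ge2$ and $k\ge1$,
\[
\LQ^k_{\ZZ_q}(\elemx^{(q)}_n)\ge\frac{k(n^{1/k}-1)}{6.9\,q^{2/k}\ln q}\,.
\]
\end{theorem}

\begin{proof}
Put $\alpha=(D\ln q)/k$. As $D\ge1$, the bound in Lemma~\ref{lem:last} is at most $q^2\cdot2k\alpha$. If $k\ge2$, we use \eqref{eq:descent} with $j=k-1$, noting that $(D\log q)/(k-1)\le2\alpha/\ln2\le2.9\alpha$. If $k=1$, we apply Lemma~\ref{lem:last} at the root. In both cases,
\begin{equation}\label{eq:main}
n\le q^2\cdot2k\alpha\,(1+2.9\alpha)^{k-1}\le q^2(1+4.9\alpha)^k,
\end{equation}
where the second inequality is the binomial theorem for $((1+2.9\alpha)+2\alpha)^k$. Taking $k$th roots and using $1-q^{-2/k}\le(2\ln q)/k$, we get
\[
q^{-2/k}\,k(n^{1/k}-1)\le k\bigl(4.9\alpha+1-q^{-2/k}\bigr)\le(4.9D+2)\ln q\le6.9\,D\ln q\,.\qedhere
\]
\end{proof}

This also recovers the explicit denominator $3.67\,q^{1+1/k}\ln^2q$ of~\cite{CS21} in all cases. For $q\ge3$ and $k\ge2$, ours is smaller, because $3.67\sqrt3\ln3>6.9$. For $k=1$, the first inequality in \eqref{eq:main} gives $D\ge n/(2q^2\ln q)$, which is stronger than required. For $q=2$, so is Theorem~\ref{thm:z2}.

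\section{Linear Queries Over the Integers}\label{sec:int}

This section is independent of the trapping framework. Its one new ingredient produces sets that have equal sums and a size of our choosing.

\begin{lemma}\label{lem:exact}
Let $t\ge1$ be an integer and let $m\ge16t$ be even. Let $a_1,\dots,a_m$ be elements of an abelian group whose subset sums take at most $2^{t/4}$ values. Then there is an $(m/(4t))$-spread family of $t$-element sets $I\subseteq[m]$ that all have the same sum $\sum_{i\in I}a_i$.
\end{lemma}

\begin{proof}
Split $[m]$ into two halves of size $h=m/2$, and consider either half. For $0\le s\le t$, let $\cF_s$ be a largest family of $s$-element subsets of this half having a common sum, and let $N_s=|\cF_s|$. A set $S$ of size $j\le s$ lies in at most $N_{s-j}$ members of $\cF_s$, since deleting $S$ from those members leaves sets with a common sum. Summing over singletons $S$ gives $sN_s\le hN_{s-1}$.

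Therefore $\varphi(s):=(2/h)^s\,s!\,N_s$ satisfies $\varphi(0)=1$ and $\varphi(s)\le2\varphi(s-1)$. By the pigeonhole principle and $h\ge8t$,
\[
\varphi(t)\ge(2/h)^t(h-t)^t\,2^{-t/4}\ge(7/4)^t\,2^{-t/4}>2^{t/2}.
\]
Call $s$ a \emph{record} if $\varphi(s)\ge\varphi(s')$ for all $s'\le s$. The running maximum of $\varphi$ grows only at records, and at most doubles at each. So there are more than $t/2$ records in addition to $s=0$. If $s$ is a record and $j\le s$, then $\varphi(s-j)\le\varphi(s)$ gives
\[
\frac{N_{s-j}}{N_s}\le\left(\frac2h\right)^j\frac{s!}{(s-j)!}\le\left(\frac{4t}{m}\right)^j,
\]
so $\cF_s$ is $(m/(4t))$-spread.

For each half, the records form a strict majority of $\{0,\dots,t\}$. Hence there is a record $s$ for the first half such that $t-s$ is a record for the second. Take all unions of one member from each of the two corresponding families. These have size $t$ and a common sum. The fraction of them containing a given set is the product of the fractions in the two halves, so they form an $(m/(4t))$-spread family.
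\end{proof}

\begin{theorem}[Restatement of Theorem~\ref{thm:int}]
For all $k\ge1$,
\[
\LQ^k_{\ZZ_{[-B,B]}}(\elemx_n)\ge\frac{n^{1/k}}{640\,(\log 2n)^{1-1/k}\log(nB+1)}\,.
\]
\end{theorem}

\begin{proof}
Given a protocol of cost $D$, put $t=\lceil4D\log(nB+1)\rceil\le5D\log(nB+1)$. On Boolean inputs, each node has at most $(nB+1)^D\le2^{t/4}$ possible answers. The theorem is immediate if $t>n$, so assume $t\le n$. Put $r=\lfloor\log2n\rfloor$, so that $t<2^r$, and define
\[
m_j=16t\,(128rt)^{k-1-j}\qquad(0\le j\le k-1).
\]
Note that $m_j\ge t^{k-j}$. Since $m_0\le(128t)^kr^{k-1}$, it suffices to prove $n<m_0$.

Suppose that $n\ge m_0$. For each $j\le k-1$, we find a node $v_j$ of depth $j$ and pairwise disjoint nonempty \emph{blocks} $S_1,\dots,S_{m_j}\subseteq[n]$ such that every union of exactly $t^{k-j}$ blocks reaches $v_j$. For $j=0$, take the root and $m_0$ singletons. At stage $j$, apply Lemma~\ref{lem:exact} to the vectors $a_i=A_{v_j}\bs_i$, where $\bs_i$ is the characteristic vector of $S_i$. The lemma applies because their subset sums are answers to Boolean inputs. It gives an $(m_j/(4t))$-spread family $\cF$ of $t$-element subsets of $[m_j]$ with a common sum $\br$.

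If $j<k-1$, then $m_j/(4t)=32r\,m_{j+1}$, so Lemma~\ref{lem:spread} finds $m_{j+1}$ disjoint members $I\in\cF$. Let the sets $\bigcup_{i\in I}S_i$ be the new blocks. A union of $t^{k-j-1}$ new blocks is a union of $t^{k-j}$ old ones, so it reaches $v_j$, where it receives the answer $t^{k-j-1}\br$. Let $v_{j+1}$ be the child with this label.

If $j=k-1$, the nonempty inputs $\bigcup_{i\in I}S_i$, for $I\in\cF$, all reach $v_{k-1}$ and receive the answer $\br$. They therefore share an output, which must belong to each of them. The index of the block containing this output then belongs to every member of $\cF$. This is impossible, as $\cF$ is $4$-spread.
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove the spread lemma by the minimal fragment argument of Park and Pham~\cite{PP24}, arranged as an induction in the spirit of Tran and Vu~\cite{TV23}. The final coloring step is from Bell, Chueluecha, and Warnke~\cite{BCW21}.

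\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Put $p=1/(2r\ell)$. A \emph{sample} is a random subset of the ground set that includes each element independently with probability $p$. Write $\pi(W)$ for the probability that a sample equals $W$. We prove the following claim by induction on $j\ge0$.

\begin{quote}
Let $\mu$ be a nonnegative weighting of the sets of size less than $2^j$, with total weight $\|\mu\|$, such that $\sum_{Z\supseteq S}\mu(Z)\le(p/16)^{|S|}$ for every $S$. Then the union of $j$ independent samples contains a set of positive weight with probability at least $\|\mu\|-\sum_{i=1}^j4^{-i}$.
\end{quote}

For $j=0$, only $\varnothing$ can have positive weight and $\|\mu\|\le1$, so the claim holds. For $j\ge1$, let $U$ be the first sample. For each $Z$ of positive weight, let $T(Z,U)$ be a smallest set of the form $Y\setm U$, where $Y\subseteq Z\cup U$ and $\mu(Y)>0$. Move the weight of $Z$ to $T(Z,U)$, but discard it if $|T(Z,U)|\ge2^{j-1}$. Since $T(Z,U)\subseteq Z$, the new weighting satisfies the hypothesis for $j-1$. If the other samples cover a set of positive new weight, then together with $U$ they cover one of positive old weight. So it suffices to bound the expected discarded weight by $4^{-j}$.

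In every set $W$ that contains a set of positive weight, fix one such set $Y_W$. If $T=T(Z,U)$ and $W=U\cup T$, then $Y_W$ exists, $Y_W\subseteq Z\cup U$, and $Y_W\setm U\subseteq T$. By minimality, $T=Y_W\setm U\subseteq Y_W$. The pair $(W,T)$ determines $U=W\setm T$, and $\pi(U)\le p^{-|T|}\pi(W)$. Grouping the pairs $(Z,U)$ by $(W,T)$, the expected discarded weight is at most
\[
\sum_W\pi(W)\sum_{\substack{T\subseteq Y_W\\|T|\ge2^{j-1}}}p^{-|T|}\left(\frac p{16}\right)^{|T|}
\le2^{2^j}\,16^{-2^{j-1}}=4^{-2^{j-1}}\le4^{-j}.
\]
This proves the claim.

Apply the claim with $j=r$ to the uniform distribution on the given family. A union of $r$ samples includes each element independently with probability at most $1/(2\ell)$, and contains a member of the family with probability at least $2/3$. Thus, if the ground set is colored uniformly at random with $2\ell$ colors, each color class contains a member with probability at least $2/3$. For some coloring, at least $\ell$ classes do so.
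\end{proof}

\end{document}
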